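\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{reductionrule}{Reduction Rule}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\mwns}{\textsc{Multiway Near-Separator}\xspace}

\title{A Simple Branching Algorithm for \mwns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \mwns we must delete at most $k$ non-terminal vertices from an undirected graph so that no two terminals remain joined by two internally vertex-disjoint paths. Jansen and Roy showed that this can be done in time $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$. We give a short, self-contained proof of their theorem. Most of the original proof is spent on reducing the number of terminals to $k^{\Oh(1)}$, and we show that this step can be skipped. Every terminal votes for at most $2k$ vertices, found by minimum cut computations along one cycle, and the algorithm branches on the $\Oh(k^5)$ most popular vertices inside iterative compression. The analysis needs only Menger's theorem, submodularity, and the decomposition of a graph into blocks.
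\end{abstract}

\section{Introduction}

Many techniques of parameterized algorithmics were first developed for problems that ask to separate terminals by deleting few vertices. A basic example is \textsc{Multiway Cut}, where all terminals must end up in different components. It is solved by picking any terminal and pushing the part of the solution that surrounds it as far away as possible~\cite{ChenLL09,Marx06}. Jansen and Roy~\cite{JansenR23} introduced a generalization in which terminals may stay connected, as long as every pair has a bottleneck of one vertex.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\mwns \hfill \textbf{Parameter:} $k$\\
\textbf{Input:} An undirected graph $G$ on $n$ vertices, terminals $T\subseteq V(G)$, and an integer $k\ge1$.\\
\textbf{Question:} Can one delete at most $k$ vertices of $V(G)\setminus T$ so that no two distinct terminals are joined by two internally vertex-disjoint paths?
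\end{minipage}}
\medskip

As in~\cite{JansenR23}, an edge between two terminals counts as two such paths, so an instance with adjacent terminals is rejected at once. In every other instance the task is to hit all cycles that contain at least two terminals. We call these \emph{$T$-cycles}, and we call a set of non-terminals that hits all of them a \emph{multiway near-separator} (MWNS) of $(G,T)$.

\paragraph*{Our results}
We give a new proof of the main theorem of~\cite{JansenR23}.

\begin{theorem}[Jansen and Roy]\label{thm:main}
There is a deterministic algorithm for \mwns with running time $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$.
\end{theorem}

Jansen and Roy observed that a solution $S$ can be pushed away from a terminal that is a \emph{leaf}, meaning that $S$ and one more vertex cut it off from all other terminals. The difficulty is that the algorithm does not know which terminals are leaves. They try all terminals, and therefore first reduce their number to $k^{\Oh(1)}$. This reduction takes up most of their paper. It uses a 14-approximation algorithm for near-separators avoiding a given vertex, a redundant near-separator built from that algorithm, a marking scheme, and an analysis of the reduced block-cut forest.

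Our algorithm neither bounds the number of terminals nor identifies a leaf. Instead, every terminal votes for at most $2k$ vertices. We show that every leaf votes for a vertex of \emph{some} minimum MWNS, and that all but $\Oh(k^2)$ leaves vote for a vertex of the \emph{same} one. It then suffices that a $1/k^{\Oh(1)}$ fraction of the terminals are leaves, which is much easier to arrange than a bound on $|T|$. The outcome is a small set to branch on.

\begin{theorem}\label{thm:branch}
Given an instance $(G,T,k)$ and a MWNS $W$ of $(G,T)$ with $|W|\le k+1$, one can compute in polynomial time a set $T'\subseteq T$ and a set $X\subseteq V(G)\setminus T'$ of size $\Oh(k^5)$ such that:
\begin{enumerate}
\item every MWNS of $(G,T')$ can be converted in polynomial time into a MWNS of $(G,T)$ that is no larger, and
\item if $T'\neq\emptyset$ and $(G,T')$ has a MWNS of size at most $k$, then $X$ intersects some minimum MWNS of $(G,T')$.
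\end{enumerate}
\end{theorem}

The approximation algorithm, the construction of a redundant near-separator, and the marking scheme all disappear from the proof. Since we branch on single vertices, so do the enumeration of important separators and the recurrence for the running time. We do not reprove the terminal reduction or the approximation guarantee of~\cite{JansenR23}, which remain of independent interest.

\paragraph*{Related work}
The closest earlier work is~\cite{JansenR23}. From it we keep the use of iterative compression~\cite{ReedSV04}, the idea of pushing at a leaf, and versions of its first two reduction rules. Lemma~\ref{lem:push} is a variant of its pushing lemma, which extends that of Marx~\cite{Marx06}. Lemma~\ref{lem:path} adapts its bound on the number of terminals along a path. There the bound is applied to a redundant near-separator that has to be computed; we apply it to the union of two disjoint near-separators, which occurs only in the analysis. Everything we use from~\cite{JansenR23} is proved below.

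Korhonen and Lokshtanov~\cite{KorhonenL23} showed that $k$ vertices suffice to hit all non-empty important separators of size at most $k$. Chu et al.~\cite{ChuLLPTX26} showed that these vertices can be chosen outside any given set that is not itself a separator. Our Lemma~\ref{lem:cand} is an algorithmic form of this fact, applied to the two sides of a cycle. Branching on popular vertices is modeled on the highest-degree branching for \textsc{Feedback Vertex Set}~\cite[\S3.3]{CyganFKLMPPS15}. In a similar spirit, Lokshtanov, Ramanujan, and Saurabh~\cite{LokshtanovRS18} combine random sampling with important separators to solve \textsc{Subset Feedback Vertex Set}. What we add is the voting argument, based on Lemma~\ref{lem:agree}, that replaces the terminal reduction.

\paragraph*{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:fpt} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:branch}. Section~\ref{sec:votes} defines and analyzes the votes. Section~\ref{sec:count} shows that leaves are frequent and proves Theorem~\ref{thm:branch}.

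\section{Preliminaries}\label{sec:prelim}

\paragraph*{Graphs.}
Graphs are finite, simple, and undirected; see~\cite[Chapter~3]{Diestel17} for Menger's theorem and for blocks. Throughout, $T$ is an independent set in $G$. For a path $P$, we write $P[u,v]$ for its subpath from $u$ to $v$. For $A\subseteq V(G)$, let $N(A)$ be the set of vertices of $G$ outside $A$ with a neighbor in $A$, and let $N[A]=A\cup N(A)$. A connected subgraph with a vertex in $A$ and a vertex outside $A$ intersects $N(A)$. From $N[A\cup B]=N[A]\cup N[B]$ and $N[A\cap B]\subseteq N[A]\cap N[B]$ we get the submodular inequality
\begin{equation}\label{eq:submod}
|N(A\cup B)|+|N(A\cap B)|\le |N(A)|+|N(B)|.
\end{equation}
A $T$-cycle through a given terminal, if there is one, can be found by a maximum flow computation to each other terminal.

\paragraph*{Blocks.}
Every block of a graph $H$ is a vertex, an edge, or a 2-connected graph. The \emph{block forest} of $H$ has the vertices and the blocks of $H$ as nodes, and joins each vertex to the blocks containing it. (This is the usual block-cut forest, with the remaining vertices attached to their blocks.) For distinct vertices $u,v$, every $u$-$v$ path of $H$ stays within the blocks on the $u$-$v$ path of the block forest.

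\begin{proposition}\label{prop:blocks}
Let $H$ be a subgraph of $G$ without $T$-cycles. Then every block of $H$ has at most one terminal. For all $u,v$ in the same component of $H$, there is a $u$-$v$ path in $H$ that visits all terminals of the blocks on the $u$-$v$ path of the block forest. In particular, it visits every terminal that lies on some $u$-$v$ path of $H$.
\end{proposition}

\begin{proof}
Terminals are non-adjacent, and any two vertices of a 2-connected graph lie on a common cycle. This gives the first claim. Let $u=c_0,B_1,c_1,\dots,B_r,c_r=v$ be the path in the block forest. If $B_i$ has a terminal $t\notin\{c_{i-1},c_i\}$, then $B_i$ is 2-connected, and Menger's theorem gives a $c_{i-1}$-$c_i$ path through $t$ in $B_i$. Otherwise take any $c_{i-1}$-$c_i$ path in $B_i$. The concatenation of these $r$ paths is the required path.
\end{proof}

\section{FPT algorithm for \mwns}\label{sec:fpt}

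We first show how Theorem~\ref{thm:branch} yields the algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that we know a MWNS $W$ of size at most $k+1$. For $0\le j\le k$, the following procedure $\mathrm{Search}(G,T,W,j)$ looks for a MWNS of size at most $j$.
\begin{enumerate}
\item Compute $T'$ and $X$ by applying Theorem~\ref{thm:branch} to $(G,T,k)$ and $W$.
\item If $T'=\emptyset$, convert $\emptyset$ into a MWNS of $(G,T)$ and return it.
\item If $j\ge 1$, call $\mathrm{Search}(G-v,T',W\setminus\{v\},j-1)$ for each $v\in X$. If a call returns a set $S$, convert $S\cup\{v\}$ into a MWNS of $(G,T)$ and return it.
\item If nothing was returned, report failure.
\end{enumerate}
Any returned set is a MWNS of size at most $j$. Conversely, suppose $(G,T)$ has a MWNS of size at most $j$. Then so does $(G,T')$. If $T'\neq\emptyset$, some $v\in X$ belongs to a minimum MWNS of $(G,T')$, so $j\ge1$ and the call for $v$ succeeds by induction on $j$. The recursion has depth at most $k$ and branching factor $\Oh(k^5)$, so it takes time $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$.

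Iterative compression supplies $W$. Start with the edgeless graph $G[T]$ and the solution $\emptyset$, and insert the non-terminals one by one. After each insertion, the previous solution together with the new vertex is a MWNS of size at most $k+1$, and we run $\mathrm{Search}$ with $j=k$. If it fails, then an induced subgraph of $G$ has no solution, and neither has $G$. Otherwise we obtain a solution for $G$ after at most $n$ rounds.
\end{proof}

\section{Constructing the votes of a terminal}\label{sec:votes}

In this section we assume that every terminal lies on a $T$-cycle.

\begin{definition}[Region]
For $t\in T$, a \emph{$t$-region} is a set $R\subseteq V(G)$ with $t\in R$ and $N[R]\cap T=\{t\}$.
\end{definition}

Unions and intersections of $t$-regions are $t$-regions, and the set $N(R)$ of a $t$-region $R$ contains no terminal. The next lemma constructs the set $Z_t$ of vertices for which $t$ votes: we walk from $t$ along a $T$-cycle in both directions, and record where the cost of cutting off the visited vertices goes up.

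\begin{lemma}\label{lem:cand}
For each $t\in T$ one can compute in polynomial time a set $Z_t\subseteq V(G)\setminus T$ of size at most $2k$ with the following property. Every $t$-region $R$ with $|N(R)|\le k+1$ is contained in a $t$-region $R^+$ with
\[
|N(R^+)|\le |N(R)| \qquad\text{and}\qquad |N(R^+)\cap Z_t|\ge 2 .
\]
\end{lemma}

\begin{proof}
Fix two internally vertex-disjoint paths from $t$ to another terminal. For every $t$-region $A$, the set $N(A)$ contains an internal vertex of each path, so $|N(A)|\ge2$. We treat both paths in the same way. Let $t=v_0,v_1,\dots,v_r$ be one of them, and put
\[
\lambda_i=\min\bigl\{|N(A)| : A \text{ is a $t$-region containing } v_0,\dots,v_i\bigr\},
\]
where $\min\emptyset=\infty$. This is the least number of non-terminals outside $\{v_0,\dots,v_i\}$ that separate this set from $T\setminus\{t\}$, so it is found by a minimum cut computation. We have $2\le\lambda_0\le\lambda_1\le\dots\le\lambda_r$. Put a non-terminal $v_i$ into $Z_t$ if $\lambda_{i-1}\le k+1$ and $\lambda_{i-1}<\lambda_i$. The chosen vertices have distinct values $\lambda_{i-1}\in\{2,\dots,k+1\}$, so each path contributes at most $k$ of them.

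Given $R$, let $R^+$ be an inclusion-wise maximal $t$-region with $R\subseteq R^+$ and $|N(R^+)|\le|N(R)|$. On either path, let $v_i$ be the first vertex outside $R^+$. It lies in $N(R^+)$, so it is a non-terminal and is internal to the path. It thus suffices to show that $v_i\in Z_t$.

We have $\lambda_{i-1}\le|N(R^+)|\le k+1$. Suppose that $\lambda_i=\lambda_{i-1}$, and let $A$ attain the minimum $\lambda_i$. The $t$-region $A\cap R^+$ contains $v_0,\dots,v_{i-1}$, so $|N(A\cap R^+)|\ge\lambda_{i-1}=|N(A)|$. Now \eqref{eq:submod} gives $|N(A\cup R^+)|\le|N(R^+)|$. As $v_i\in A\setminus R^+$, this contradicts the maximality of $R^+$.
\end{proof}

\begin{definition}[Leaf set]
Let $S$ be a MWNS. A set $L\subseteq T$ is a \emph{leaf set} for $S$ if there are pairwise disjoint sets $(R_t)_{t\in L}$ such that each $R_t$ is a $t$-region, $G[R_t]$ is connected, and $|N(R_t)\setminus S|\le1$.
\end{definition}

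For the next two lemmas, let $S$ be a minimum MWNS with $|S|\le k$, and let $L$ be a leaf set for $S$. For $t\in L$ we have $|N(R_t)|\le k+1$, so Lemma~\ref{lem:cand} gives a region $R_t^+$. It satisfies
\begin{equation}\label{eq:leaf}
N(R_t)\subseteq N[R_t^+] \qquad\text{and}\qquad |N(R_t)\cap S|\ \ge\ |N(R_t)|-1\ \ge\ |N(R_t^+)|-1 .
\end{equation}

\begin{lemma}[Pushing lemma]\label{lem:push}
For every $t\in L$, the set $Z_t$ intersects some minimum MWNS.
\end{lemma}

\begin{proof}
Take distinct $x,y\in N(R_t^+)\cap Z_t$. If $x\in S$ we are done, so assume $x\notin S$. The set
\[
S'=\bigl(S\setminus N(R_t)\bigr)\cup\bigl(N(R_t^+)\setminus\{x\}\bigr)
\]
contains $y$ and no terminal, and $|S'|\le|S|$ by \eqref{eq:leaf}. Suppose a $T$-cycle $C$ avoids $S'$. Then $C-x$ is connected, avoids $N(R_t^+)$, and contains a terminal other than $t$, which lies outside $R_t^+$. Hence $C-x$ avoids all of $N[R_t^+]$, and in particular $N(R_t)$. Since $S\subseteq S'\cup N(R_t)$ and $x\notin S$, the cycle $C$ avoids $S$, a contradiction. So $S'$ is a minimum MWNS.
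\end{proof}

Different leaves may push $S$ to different solutions, so this lemma alone does not make any vertex popular. However, a vertex of $S$ that is adjacent to the regions of many leaves cannot be pushed at all.

\begin{lemma}\label{lem:agree}
For all but at most $k(k+2)$ terminals $t\in L$, the set $Z_t$ intersects $S$ itself.
\end{lemma}

\begin{proof}
Let $t\in L$ with $Z_t\cap S=\emptyset$. Then $|N(R_t^+)\cap S|\le|N(R_t^+)|-2$. By \eqref{eq:leaf}, some $s\in N(R_t)\cap S$ lies outside $N(R_t^+)$, and hence inside $R_t^+$. We charge $t$ to $s$.

Let $u\neq t$ be another terminal charged to $s$. The set $R_u\cup\{s\}$ is connected and contains both $s\in R_t^+$ and $u\notin R_t^+$. So $R_u$ intersects $N(R_t^+)$. The regions $R_u$ are pairwise disjoint and $|N(R_t^+)|\le k+1$, so there are at most $k+1$ such terminals $u$. Thus each vertex of $S$ is charged at most $k+2$ times.
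\end{proof}

\section{Bounding the number of terminals per leaf}\label{sec:count}

It remains to find a leaf set that contains a large fraction of the terminals. We first show that one path per leaf covers all terminals, and then use two reduction rules to bound the number of terminals on a path.

\begin{lemma}\label{lem:cover}
Every MWNS $S$ has a leaf set $L$ such that $T$ is covered by $|L|$ paths of $G-S$.
\end{lemma}

\begin{proof}
In the block forest of $G-S$, root each tree that contains a terminal at a terminal. Define the \emph{top} of a terminal $t$ to be $t$ itself if $t$ is a root, and the parent block of $t$ otherwise. By Proposition~\ref{prop:blocks}, distinct terminals have distinct tops. Let $F_t$ be the subtree rooted at the top of $t$, and let $R_t$ be the set of vertices of $G-S$ that are nodes of $F_t$. Then $R_t$ is connected and contains $t$. If $t$ is a root, then $N(R_t)\subseteq S$. Otherwise the only vertex of $N(R_t)\setminus S$ is the parent of the top of $t$; it shares a block with $t$, so it is not a terminal.

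Let $L$ consist of the terminals $t$ for which $F_t$ contains the top of no other terminal. For $t\in L$ the trees $F_t$ are pairwise disjoint, and $F_t$ contains no terminal but $t$. So $L$ is a leaf set. For $t\in L$, let $P_t$ be the path from the root to $t$ given by Proposition~\ref{prop:blocks}. Now let $u$ be any terminal. A deepest top in $F_u$ belongs to some $t\in L$. The top of $u$ then lies on the path from the root to $t$ in the block forest, so $P_t$ visits $u$.
\end{proof}

The following rules turn a terminal into an ordinary, deletable vertex and leave the graph unchanged. The second is used only when the first does not apply.

\begin{reductionrule}\label{rule:one}
If a terminal $t$ lies on no $T$-cycle, remove $t$ from $T$.
\end{reductionrule}

\begin{reductionrule}\label{rule:two}
Let $a,b$ be distinct non-terminals and let $Q$ be the vertex set of a component of $G-\{a,b\}$. If $|Q\cap T|\ge3$ and $G[Q\cup\{a,b\}]$ has no $T$-cycle, remove one terminal $t\in Q$ from $T$.
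\end{reductionrule}

\begin{lemma}\label{lem:safe}
If a rule removes $t$, then every MWNS $S$ of $(G,T\setminus\{t\})$ can be converted in polynomial time into a MWNS of $(G,T)$ that is no larger.
\end{lemma}

\begin{proof}
For Rule~\ref{rule:one}, take $S\setminus\{t\}$. Consider Rule~\ref{rule:two}. A $T$-cycle that avoids $Q$ is hit by $S\setminus Q$. A $T$-cycle that intersects $Q$ must leave $Q\cup\{a,b\}$, so it consists of an $a$-$b$ path with interior in $Q$ and an $a$-$b$ path avoiding $Q$. Hence if $S$ intersects $Q$, we can take $(S\setminus Q)\cup\{a\}$.

If $S$ avoids $Q$, we claim that $S$ itself works. As Rule~\ref{rule:one} does not apply, each terminal of $Q$ lies on a $T$-cycle, and thus on an $a$-$b$ path in $G[Q\cup\{a,b\}]$. By Proposition~\ref{prop:blocks}, one such path $P$ visits all terminals of $Q$. A $T$-cycle avoiding $S$ would intersect $Q$. Replacing its part through $Q$ by $P$ would give a cycle that avoids $S$ and contains two terminals other than $t$, which is impossible.
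\end{proof}

\begin{lemma}\label{lem:path}
Suppose neither rule applies, and let $S$ and $W$ be disjoint MWNSs with $|S|\le k$ and $|W|\le k+1$. Then every path in $G-S$ has at most $12(k+2)^2$ terminals.
\end{lemma}

\begin{proof}
Let $U=S\cup W$ and $H=G-U$. Every $T$-cycle intersects both $S$ and $W$, so it has at least two vertices in $U$. Deleting $W$ splits a path of $G-S$ into at most $k+2$ paths of $H$. With $q=2|U|+1$, it therefore suffices to show that a path $P$ in $H$ has at most $3q+1\le12k+10$ terminals.

Suppose not, and let $t_0,\dots,t_{3q+1}$ be the first terminals along $P$. As $H$ has no $T$-cycle, Menger's theorem gives, for $0\le i\le q$, a vertex $g_i\notin\{t_{3i},t_{3i+1}\}$ that separates $t_{3i}$ from $t_{3i+1}$ in $H$. It lies between them on $P$, so it is a non-terminal, and the two parts of $P-g_i$ lie in different components of $H-g_i$. We call these components the left and the right side of $g_i$, the left side being the one with $t_{3i}$.

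For $1\le i\le q$, let $Q_i$ be the component of $H-\{g_{i-1},g_i\}$ that contains the interior of $P[g_{i-1},g_i]$. It has at least three terminals, so it has a neighbor in $U$; otherwise Rule~\ref{rule:two} would apply. Since $q>2|U|$, some $u\in U$ has neighbors in $Q_i$ for three indices $i$, and hence in $Q_i$ and $Q_j$ for some $j\ge i+2$.

Let $P'=P[g_i,g_{j-1}]$. The component $Q_i$ lies on the left side of $g_i$, so it avoids $P'$. Symmetrically, $Q_j$ avoids $P'$. In particular $Q_j$ avoids $g_i$, so it lies on the right side of $g_i$ and is disjoint from $Q_i$. We thus obtain a cycle by going from $u$ through $Q_i$ to $g_i$, along $P'$ to $g_{j-1}$, and through $Q_j$ back to $u$. It contains $t_{3i+1}$ and $t_{3i+2}$ but only one vertex of $U$, a contradiction.
\end{proof}

We can now count the votes.

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
Apply the two rules exhaustively and let $T'$ be the remaining terminals. This takes polynomial time, as we can try all pairs $a,b$. Lemma~\ref{lem:safe} gives the first property, and $W$ is still a MWNS of $(G,T')$. If $T'=\emptyset$, output $X=\emptyset$.

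Otherwise we work in $(G,T')$, where every terminal lies on a $T'$-cycle. Compute the sets $Z_t$ of Lemma~\ref{lem:cand}, let $\mathrm{votes}(v)=|\{t\in T' : v\in Z_t\}|$, and output
\[
X=W\cup\Bigl\{v\in V(G)\setminus T' \;:\; \mathrm{votes}(v)\ge \frac{|T'|}{12(k+2)^4}\Bigr\}.
\]
There are at most $2k|T'|$ votes in total, so $|X|\le k+1+24k(k+2)^4=\Oh(k^5)$.

Let $S$ be a minimum MWNS, and suppose $|S|\le k$. If $S$ intersects $W$, it intersects $X$. Otherwise Lemmas~\ref{lem:cover} and~\ref{lem:path} give a leaf set $L$ for $S$ with $|T'|\le12(k+2)^2|L|$; in particular $L\ne\emptyset$. Among all vertices that belong to some minimum MWNS, let $v$ have the most votes. Lemma~\ref{lem:push} shows that $\mathrm{votes}(v)\ge1$, and so Lemma~\ref{lem:agree} gives
\[
|L|\ \le\ k(k+2)+\sum_{s\in S}\mathrm{votes}(s)\ \le\ k(k+2)+k\cdot\mathrm{votes}(v)\ \le\ (k+2)^2\,\mathrm{votes}(v).
\]
Hence $|T'|\le12(k+2)^4\,\mathrm{votes}(v)$, which means that $v\in X$.
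\end{proof}

\section{Conclusions}

We showed that \mwns can be solved in time $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$ by branching on single vertices, without first bounding the number of terminals. We made no attempt to optimize the branching factor $\Oh(k^5)$. For \textsc{Feedback Vertex Set}, always branching on an undecided vertex of highest degree gives a single-exponential algorithm~\cite{Cao18}. Does a similar refinement of the voting rule solve \mwns in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$?

\begin{thebibliography}{10}

\bibitem{Cao18}
Yixin Cao.
\newblock A naive algorithm for feedback vertex set.
\newblock In {\em Proc. SOSA 2018}. arXiv:1707.08684.

\bibitem{ChenLL09}
Jianer Chen, Yang Liu, and Songjian Lu.
\newblock An improved parameterized algorithm for the minimum node multiway cut problem.
\newblock {\em Algorithmica}, 55(1):1--13, 2009.

\bibitem{ChuLLPTX26}
Huairui Chu, Yuxi Liu, Daniel Lokshtanov, Junqiang Peng, Kangyi Tian, and Mingyu Xiao.
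\newblock Faster parameterized vertex multicut.
\newblock arXiv:2602.13981, 2026.

\bibitem{CyganFKLMPPS15}
Marek Cygan, Fedor~V. Fomin, {\L}ukasz Kowalik, Daniel Lokshtanov, D{\'a}niel Marx, Marcin Pilipczuk, Micha{\l} Pilipczuk, and Saket Saurabh.
\newblock {\em Parameterized Algorithms}.
\newblock Springer, 2015.

\bibitem{Diestel17}
Reinhard Diestel.
\newblock {\em Graph Theory}, 5th edition.
\newblock Springer, 2017.

\bibitem{JansenR23}
Bart M.~P. Jansen and Shivesh~K. Roy.
\newblock On the parameterized complexity of multiway near-separator.
\newblock In {\em Proc. IPEC 2023}, volume 285 of {\em LIPIcs}, pages 28:1--28:18, 2023.
\newblock Full version: arXiv:2310.04332.

\bibitem{KorhonenL23}
Tuukka Korhonen and Daniel Lokshtanov.
\newblock An improved parameterized algorithm for treewidth.
\newblock In {\em Proc. STOC 2023}. arXiv:2211.07154.

\bibitem{LokshtanovRS18}
Daniel Lokshtanov, M.~S. Ramanujan, and Saket Saurabh.
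\newblock Linear time parameterized algorithms for subset feedback vertex set.
\newblock {\em ACM Trans. Algorithms}, 14(1), 2018.

\bibitem{Marx06}
D{\'a}niel Marx.
\newblock Parameterized graph separation problems.
\newblock {\em Theor. Comput. Sci.}, 351(3):394--406, 2006.

\bibitem{ReedSV04}
Bruce~A. Reed, Kaleigh Smith, and Adrian Vetta.
\newblock Finding odd cycle transversals.
\newblock {\em Oper. Res. Lett.}, 32(4):299--301, 2004.

\end{thebibliography}

\end{document}
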